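\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Biholomorphic invariance of complete Pick algebras]{Biholomorphic invariance of complete Pick algebras on singular varieties}
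\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the algebraic isomorphism problem for the multiplier algebras of analytic varieties that cross the sphere transversally in finite-dimensional unit balls. Two such algebras are isomorphic if and only if the varieties are biholomorphic, and every biholomorphism induces a similarity. The varieties may have any dimension, may be reducible, and may have singularities that reach the sphere. The hypothesis is generic: every analytic set satisfies it for all but countably many radii of the ball. The proof rests on a reflection principle, which continues every biholomorphism across the sphere, including at singular boundary points.
\end{abstract}
\maketitle

\section{Introduction and Main results}

For the algebras of classical function theory, an equivalence of the underlying spaces gives an isomorphism at no cost. The content of a theorem such as that of Bers \cite{Bers}, which recovers a plane domain from its ring of holomorphic functions, lies in the opposite direction. For the multiplier algebra of a variety in the unit ball, both directions are at issue. This algebra is defined through the embedding of the variety, and there is no formal reason why it should depend on the complex structure alone. In this paper we show that, generically, it does:
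\begin{quote}
\emph{For varieties that cross the sphere transversally, of any dimension and with any type of singularity, the multiplier algebras are isomorphic if and only if the varieties are biholomorphic.}
\end{quote}

Let $H^2_d$ be the Drury--Arveson space on the unit ball $\B_d\subseteq\C^d$, with reproducing kernel $k_w(z)=(1-\ip zw)^{-1}$, and let $\cM_d$ be its multiplier algebra. A \emph{multiplier variety} is the common zero set $V\subseteq\B_d$ of a subset of $\cM_d$. We write $\cH_V=H^2_d|_V$. The multiplier algebra of $\cH_V$ is $\cM_V=\cM_d|_V$, and $\cA_V$ denotes the norm closure of the polynomials in $\cM_V$. By a theorem of Agler and McCarthy \cite{AM}, the multiplier algebra of every irreducible complete Pick space has this form if $d=\infty$ is allowed. Here all balls are finite-dimensional. By a \emph{biholomorphism} we mean an isomorphism of reduced complex spaces; no boundary regularity or multiplier condition is assumed.

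Davidson, Ramsey and Shalit \cite{DRS} showed that isometric isomorphisms between these algebras come from automorphisms of the ball. Ahmed, Das and Sahu \cite{ADS2} reduced this criterion to permutations of the coordinates for monomial varieties. Algebraic isomorphisms are less well understood. By \cite[Section~5]{DRS}, if $V$ and $W$ are finite unions of irreducible multiplier varieties, then every isomorphism $\cM_W\to\cM_V$ is composition with a biholomorphism $V\to W$. The converse is the central question of the subject; see \cite[Question (Q)]{KMS} and the survey \cite{SS}.

\medskip
\noindent\textbf{Problem.} When does a biholomorphism $V\to W$ induce an isomorphism $\cM_W\to\cM_V$?
\medskip

There are two main positive results. Biholomorphic homogeneous varieties have isomorphic algebras, by Davidson, Ramsey and Shalit \cite{DRS2011} and Hartz \cite{Hartz}; the proof reduces to linear maps. For curves that are nonsingular and transversal at the boundary, the answer is positive by Alpay, Putinar and Vinnikov \cite{APV}, Arcozzi, Rochberg and Sawyer \cite{ARS}, and Kerr, McCarthy and Shalit \cite{KMS}; the proof uses the Hardy space of a finite Riemann surface. Monomial hypersurfaces are classified in \cite{ADS1}. In general the answer is negative \cite{DRS}, even for rational discs with a self-crossing on the sphere \cite{DHS,Mir}. Some hypothesis at the sphere is therefore needed, and ours is the following.

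Recall that a \emph{weakly holomorphic} function on an analytic set is a locally bounded holomorphic function on its regular part. A \emph{branch} of $X$ at $p$ is an irreducible component of the germ of $X$ at $p$. Stratifications are complex analytic and locally finite, with connected strata.

\begin{definition}\label{def:transversal}
A set $V\subseteq\B_d$ is a \emph{transversal variety} if $V=X\cap\B_d$, where $X$ is an analytic subset of a neighbourhood of $\overline{\B}_d$ such that:
\begin{itemize}
\item[(T1)] $X$ has a Whitney stratification whose strata are all transversal to $\partial\B_d$;
\item[(T2)] if $p\in X\cap\partial\B_d$ and $Z$ is a union of branches of $X$ at $p$, then a weakly holomorphic function on $Z$ near $p$ that is holomorphic on $Z\cap\B_d$ is also holomorphic at $p$.
\end{itemize}
We put $\partial V=X\cap\partial\B_d$.
\end{definition}

Condition (T1) is the usual transversality of singularity theory. Condition (T2) says that no new obstruction to holomorphy appears on the sphere. Functions holomorphic near $\overline{\B}_d$ are norm limits of polynomials in $\cM_d$, so transversal varieties are multiplier varieties. Proposition~\ref{prop:generic} shows that the class is large:
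\begin{itemize}
\item For \emph{every} analytic set $X\subseteq\C^d$, and in particular every algebraic variety, $r^{-1}X\cap\B_d$ is transversal for all but countably many $r>0$.
\item Every weighted homogeneous variety is transversal. This covers the homogeneous and the monomial varieties.
\item For normal varieties and for hypersurfaces, (T2) follows from (T1).
\end{itemize}

Our first result is geometric.

\medskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:extension} below).
\emph{Let $V=X\cap\B_d$ and $W=Y\cap\B_e$ be transversal varieties. Every biholomorphism $V\to W$ extends to a biholomorphism from a neighbourhood of $\overline V$ in $X$ onto a neighbourhood of $\overline W$ in $Y$.}
\medskip

For nonsingular boundaries this follows from the classical reflection principle; see \cite{PSS}. The issue is the singular boundary points. We reach them with Segre varieties, a method due to Webster \cite{Web}, and we borrow from Diederich and Pinchuk \cite{DP95,DP} the idea of reflecting the map and its inverse at the same time.

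Regularity of a map does not by itself make its composition operator bounded. For instance, composition with $2z_1z_2$ does not map $H^2_1$ into $H^2_2$. Our main result says that biholomorphisms of transversal varieties never behave in this way.

\medskip
\noindent\textbf{Theorem B} (Theorem~\ref{thm:main} below).
\emph{Let $V\subseteq\B_d$ and $W\subseteq\B_e$ be transversal varieties. The following are equivalent.}
\begin{itemize}
\item[(i)] \emph{$\cM_V$ and $\cM_W$ are isomorphic as algebras.}
\item[(ii)] \emph{$V$ and $W$ are biholomorphic.}
\item[(iii)] \emph{$\cM_V$ and $\cM_W$ are similar.}
\end{itemize}
\emph{Moreover, the isomorphisms $\cM_W\to\cM_V$ are exactly the maps $f\mapsto f\circ F$, where $F:V\to W$ is a biholomorphism. For each such $F$, composition with $F$ is a bounded invertible operator $\cH_W\to\cH_V$, and it maps $\cA_W$ onto $\cA_V$.}
\medskip

Theorem~B contains the biholomorphic classification of \cite{DRS2011,Hartz}, with a different proof. It contains the results on curves when the curves continue analytically across the sphere. The paper \cite{KMS} also allows $C^2$ boundaries and $d=\infty$, which we do not treat. Example~\ref{ex:sharp} shows that Theorem~B is false without (T2). We do not classify the algebras of non-transversal varieties.

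The main difficulty in Theorem~B is the interaction between different branches at the sphere, which may be tangent to any order. We handle it by extending each function $(1-\ip{F(z)}a)^{-N}$, $a\in\B_e$, from $V$ to $\B_d$, with a loss whose exponent does not depend on $N$. For large $N$, the Schur test then applies. The extension is built one scale at a time, according to the number of branches visible at that scale. Related anisotropic methods for extension from singular hypersurfaces appear in \cite{AlMa}.

Section~2 contains the basic properties of transversal varieties and the proof of Theorem~A. Section~3 contains the extension estimates, the proof of Theorem~B and two examples.

\section{A reflection principle on transversal varieties}

In every dimension we write
\[
\rho(z,w)=1-\ip zw,\qquad \delta(z)=1-|z|^2,\qquad Q_w=\{z:\rho(z,w)=0\}.
\]
The letters $C,c$ denote positive constants that may change from line to line. We use standard facts on analytic sets from \cite{Chirka,GR}. In particular, the sheaf $\widetilde\cO_Z$ of weakly holomorphic functions is coherent, and $\cO(Z)$ is closed in the Fr\'echet space $\widetilde\cO(Z)$.

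If $X$ satisfies (T1), let $X^0$ be the union of the strata that are open in $X$. It is a complex manifold, and $X\setminus X^0$ is a nowhere dense analytic subset of $X$. Condition (T1) enters through the following lemma.

\begin{lemma}\label{lem:flow}
Let $X$ satisfy {\rm (T1)}. There are $\eta,C>0$ with the following properties.
\begin{itemize}
\item[(i)] On $\{x\in X:||x|-1|<\eta\}$ there is a bounded vector field $v$, smooth on each stratum, with $\re\ip{v(x)}x=1$. Its integral curves cross this shell and stay in their strata.
\item[(ii)] For $x\in X$, $w\in\C^d$ and $t\in\C$ with $||x|-1|,|w-x|,|t|<\eta$, there is a point $\Theta=\Theta(x,w,t)$ in the stratum of $x$ such that
\[
\ip\Theta w=\ip xw+t,\qquad |\Theta-x|\le C|t|.
\]
The restriction of $\Theta$ to the triples with $x\in X^0$ is continuous, and $\Theta(x,w,0)=x$.
\end{itemize}
\end{lemma}

\begin{proof}
A vector field that is tangent to the strata and smooth on each is called \emph{rugose} if, near each point of each stratum $S$, it satisfies $|v(x)-v(y)|\le C|x-y|$ for $x\in X$ and $y\in S$. A complex Whitney stratification satisfies Verdier's condition (w) \cite[Chapter~V]{Tei}. For such stratifications, smooth vector fields have rugose lifts under smooth maps that are submersive on each stratum, and rugose fields have local flows that preserve the strata \cite[\S4]{Ver}.

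By Whitney's condition (a), $|x|^2$ is submersive on all strata near the sphere. A lift of $2\,d/ds$ gives (i). Since the strata are complex, $t\,v/\ip vw$ is a rugose field on a ball of fixed radius about $w$, and it is bounded there by $C|t|$. After decreasing $\eta$, its time-one map gives (ii).
\end{proof}

In particular, every branch of $X$ at a point of $\partial V$ enters the ball, and $\overline V=V\cup\partial V$. We next verify the claims made after Definition~\ref{def:transversal}.

\begin{proposition}\label{prop:generic}
\leavevmode
\begin{itemize}
\item[(a)] If $X$ is analytic in $R\B_d$, where $0<R\le\infty$, then $r^{-1}X\cap\B_d$ is transversal for all but countably many $r\in(0,R)$.
\item[(b)] Let $X$ be analytic near $\overline\B_d$. Suppose that near each $p\in X\cap\partial\B_d$ there is a holomorphic vector field $\mathcal E$ whose flow preserves $X$, with $\ip{\mathcal E(p)}p\ne0$. Then $X\cap\B_d$ is transversal.
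\item[(c)] If $X$ satisfies {\rm (T1)}, and is either normal along the sphere or a hypersurface, then $X$ satisfies {\rm (T2)}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix a Whitney stratification. The real-analytic function $|z|^2$ has countably many critical values on each stratum. This takes care of (T1).

Let $B\subseteq R\B_d$ be a ball with rational centre and radius, and let $Z$ be a finite union of irreducible components of $X\cap B$. There are countably many such $Z$, and every union of branches of $X$ at a point is a germ of one of them. Put $\mathcal Q=\widetilde\cO_Z/\cO_Z$. By Scheja's theorem \cite{Sch}, the set $S_k=\{x:\operatorname{depth}\mathcal Q_x\le k\}$ is analytic of dimension at most $k$. A $k$-dimensional branch of the support of a local section of $\mathcal Q$ defines an associated prime of $\mathcal Q_x$ at its generic points $x$. Hence it lies in $S_k$, and is a branch of $S_k$. If (T2) fails for the radius $r$, then some such branch touches the sphere of radius $r$ and misses the open ball. So $r$ is a local minimum value of $|z|$ on the normalization of some $S_k$. A real function on a second countable space has only countably many local minimum values.

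(b) The canonical Whitney stratification \cite[Chapter~VI]{Tei} is invariant under local automorphisms. Hence $\mathcal E$ is tangent to its strata, and (T1) holds. For (T2), straighten $\mathcal E$ so that $Z=Z'\times\mathbb D$ near $p$, and let $g$ be as in (T2). After shrinking $Z'$, we have $Z'\times\{t\}\subseteq\B_d$ for $t$ in a nonempty open subset of $\mathbb D$. The holomorphic map $t\mapsto g(\cdot,t)\in\widetilde\cO(Z')$ takes values in the closed subspace $\cO(Z')$ for these $t$, and hence for all $t$. Its Taylor series shows that $g\in\cO(Z)$.

(c) The normal case is immediate. On a hypersurface $Z$ of dimension $n$, holomorphic functions extend across analytic subsets of dimension at most $n-2$. So if a weakly holomorphic function fails to be holomorphic at $p$, the set where it fails has a branch $N$ of dimension $n-1$ at $p$. Since $N\subseteq X\setminus X^0$, generic points of $N$ lie in strata of dimension $n-1$. Within a small ball about $p$, the integral curve of $v$ through such a point stays in $N$. Thus $N$ meets $\B_d$.
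\end{proof}

Part (b) applies to weighted homogeneous varieties, with $\mathcal E=\sum m_jz_j\partial_j$ and $m_j>0$. It also applies when $X$ is nonsingular along the sphere and transversal to it in the ordinary sense.

\subsection{Extension of biholomorphisms across the sphere}
Let $V=X\cap\B_d$ and $W=Y\cap\B_e$ be transversal varieties, and let $F:V\to W$ be a biholomorphism. If $\partial V$ is empty, then $V$ and $W$ are finite and all our results are trivial. We assume from now on that $\partial V\neq\emptyset$.

The set $M=X^0\cap\partial\B_d$ is a real-analytic hypersurface in $X^0$. It is strongly pseudoconvex wherever $\dim X^0\ge2$. We call $p\in M$ \emph{good} if $F$ has a cluster value $q\in Y^0$ at $p$. Since $F$ is proper, $|q|=1$.

\begin{lemma}\label{lem:good}
The good points form an open subset of full measure in $M$. If $p,q$ are as above, then $F$ extends to a biholomorphism from a neighbourhood of $p$ in $X$ onto a neighbourhood of $q$ in $Y$. For $z,w\in X$ near $p$ and $w'\in Y$ near $q$:
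\begin{itemize}
\item[(i)] $\rho(F(z),F(w))=0$ if and only if $\rho(z,w)=0$;
\item[(ii)] if $z\in Q_w$ and $F$ maps the germ of $Q_w\cap X$ at $z$ into $Q_{w'}$, then $w'=F(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a standard localization. Hopf's lemma, applied to $|F^{-1}|^2-1$, gives $\delta(y)\le C\delta(F^{-1}(y))$ for $y\in W\cap B(q,r_0)$ and some $r_0>0$. In local coordinates near $p$, the set $V$ contains a ball of radius $c\delta(z)$ about each of its points $z$. The Schwarz--Pick lemma for maps into $\B_e$ therefore gives
\[
|dF(z)|\le C\delta(F(z))^{1/2}\delta(z)^{-1}\le C\delta(z)^{-1/2}
\]
whenever $z$ is near $p$ and $F(z)\in B(q,r_0)$. Any two points of $V\cap B(p,r)$ are joined in $V\cap B(p,Cr)$ by a path along which $\int\delta^{-1/2}\le Cr^{1/2}$. Start such a path at a point whose image is close to $q$. For small $r$, the image of the path cannot leave $B(q,r_0)$. So the gradient estimate holds on all of $V\cap B(p,r)$, and $F$ is continuous up to $M$ near $p$. The same holds for $F^{-1}$ near $q$.

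A continuous CR map between real-analytic strongly pseudoconvex hypersurfaces in $\C^n$ extends holomorphically \cite{DP}. For $n=1$ we use Schwarz reflection instead. The extensions of $F$ and $F^{-1}$ are mutually inverse, and it follows that the set of good points is open.

Both $\delta$ and $\delta\circ F$ are real-analytic defining functions for $M$ near $p$. Polarizing their quotient gives $\rho(F(z),F(w))=u(z,\overline w)\rho(z,w)$ with $u\ne0$, which proves (i). For (ii), consider the antiholomorphic map
\[
w\longmapsto\big(\rho(z,w),\,[\ip\cdot w|_{T_zX}]\big)\in\C\times\mathbb P(T_z^*X),\qquad w\in X.
\]
At $z=w=p$, a vector $y\in T_pX$ in the kernel of its differential satisfies $\ip yp=0$, and $\ip\cdot y$ is a multiple of $\ip\cdot p$ on $T_pX$. Hence $y=0$. The map is therefore injective on a fixed neighbourhood of $p$, for all $z$ near $p$. Writing $w'=F(w'')$ and using (i), we get $w''=w$.

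Finally, choose $h$ holomorphic near $\overline\B_e$ that vanishes on $Y\setminus Y^0$ but on no open subset of $W$. In local coordinates near a point of $M$, slice $V$ by parallel complex lines transversal to $M$. On almost every slice, $h\circ F\not\equiv0$. By the theorems of Fatou and Riesz, at almost every boundary point of such a slice, $F$ has a nontangential limit at which $h\ne0$. These points are good.
\end{proof}

We are now ready to cross the singular boundary points.

\begin{theorem}\label{thm:extension}
Let $V=X\cap\B_d$ and $W=Y\cap\B_e$ be transversal varieties. Every biholomorphism $F:V\to W$ is the restriction of a map holomorphic near $\overline\B_d$. This map takes a neighbourhood of $\overline V$ in $X$ biholomorphically onto a neighbourhood of $\overline W$ in $Y$.
\end{theorem}

\begin{proof}
Put $s(w)=|w|^2-1$. Then
\begin{equation}\label{eq:cap}
\delta(z)+|z-w|^2=s(w),\qquad z\in Q_w.
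\end{equation}
For $w\in X^0$ with $s(w)$ positive and small, let $w^*=\Theta(w,w,-s(w))$. This point depends continuously on $w$, and by \eqref{eq:cap},
\begin{equation}\label{eq:star}
w^*\in Q_w\cap X^0,\qquad |w^*-w|\le Cs(w),\qquad \delta(w^*)\ge s(w)/2.
\end{equation}
Since $\ip{v(w^*)}w\ne0$, the hyperplane $Q_w$ is transversal to $X^0$ at $w^*$. We use the same notation on $Y^0$. Fix $\eps'>0$ so that all this holds on both varieties when $0<s<\eps'$. As $F$ is proper,
\[
\omega(t):=\sup\{\delta(F(z)):z\in V,\ \delta(z)\le t\}\longrightarrow0\qquad(t\to0).
\]
Choose $\eps\in(0,\eps')$ with $\omega(\eps)\le\eps'/4$. Let $O$ be a connected component of $\{w\in X^0:0<s(w)<\eps\}$, and let $Y^+=\{w'\in Y:0<s(w')<\eps'\}$.

\textbf{Step I.} For $(w,w')\in O\times Y^+$, consider the following conditions. The second is defined only when $w'\in Y^0$.
\begin{itemize}
\item[(A)] $F$ maps the germ of $Q_w\cap X$ at $w^*$ into $Q_{w'}$.
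\item[(B)] $F^{-1}$ maps the germ of $Q_{w'}\cap Y$ at $(w')^*$ into $Q_w$.
\end{itemize}
Each condition defines an analytic set. Indeed, let $w$ be near $w_0\in O$. The implicit function theorem parametrizes $Q_w\cap X$ near $w_0^*$ as $\gamma(u,\overline w)$, where $\gamma$ is holomorphic and $u$ ranges over a fixed polydisc. This piece contains $w^*$. Thus (A) is the system of holomorphic equations $\ip{w'}{F(\gamma(u,\overline w))}=1$, indexed by $u$. The same argument applies to (B).

By Lemma~\ref{lem:flow}(i), $O$ contains the outer side of a nonempty open piece of $M$. Choose a good point $p_0$ in this piece. By Lemma~\ref{lem:good}, near $(p_0,F(p_0))$ the set defined by (A) is the graph of the local extension of $F$, and (B) holds on this graph. Let $\Gamma$ be the irreducible component, containing this graph, of the set defined by (A). Then $\dim\Gamma=\dim O$. The set $\Gamma^0=\Gamma\cap(O\times Y^0)$ is the complement in $\Gamma$ of a proper analytic subset, so it is irreducible and dense. Consequently (B) holds on all of $\Gamma^0$.

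\textbf{Step II.} We show that $\Gamma$ is a graph over $O$. Let $(w,w')\in\Gamma^0$ and $z=F^{-1}((w')^*)$. By (B), $z\in Q_w$. Hence \eqref{eq:cap} and \eqref{eq:star} give
\begin{equation}\label{eq:apriori}
s(w')\le2\omega(s(w)),\qquad |z-w|^2\le s(w),\qquad |F(z)-w'|\le Cs(w').
\end{equation}
By density, $s(w')\le\eps'/2$ on $\Gamma$. On the other hand, (A) and \eqref{eq:cap} give $s(w')\ge\delta(F(w^*))$, and the right side is a positive continuous function on $O$. So the projection $\Gamma\to O$ is proper. Its fibres are compact analytic subsets of $\C^e$, and it is therefore a finite branched covering.

Let $p\in\overline O$ be any good point. If $(w,w')\in\Gamma$ and $w\to p$, then $w'\to F(p)$, by \eqref{eq:apriori} and density. Lemma~\ref{lem:good}(ii) then shows that $w'=F(w)$ for $w$ near $p$. Hence the covering has one sheet. Thus $\Gamma$ is the graph of a bounded holomorphic map on $O$, and this map agrees with the local extension of $F$ near every good point of $\overline O$.

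\textbf{Step III.} Doing this for every $O$, we extend $F$ to a bounded holomorphic map on $\{w\in X^0:s(w)<\eps\}\setminus M$. Its limits from the two sides of $M$ agree almost everywhere. So it satisfies $\overline\partial F=0$ across $M$ in the sense of distributions, and is holomorphic there. By Riemann's extension theorem, it is weakly holomorphic on $X\cap\{s<\eps\}$. By (T2), it is holomorphic near each point of $\partial V$. Cartan's Theorem~B extends it to a ball containing $\overline\B_d$.

The same applies to $F^{-1}$. Every branch at a boundary point enters the ball. So the identity theorem shows that the two extensions are mutually inverse maps between neighbourhoods of $\overline V$ in $X$ and of $\overline W$ in $Y$.
\end{proof}

From now on $F$ denotes the extended map. It restricts to a homeomorphism $\partial V\to\partial W$. We can already compare the two kernels on a single branch.

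\begin{lemma}\label{lem:branch}
Let $Z$ be a branch of $X$ at $p\in\partial V$. Then
\[
|\rho(F(z),F(w))|\le C|\rho(z,w)|\qquad\text{for all $z,w\in Z$ near $p$.}
\]
\end{lemma}

\begin{proof}
The set $\mathcal N$ of all $(z,\overline w)$ with $z,w\in X^0$ near $p$ and $\rho(z,w)=0$ is a complex manifold. Choose a much smaller neighbourhood $U$ of $p$ such that $D=Z\cap X^0\cap U$ is connected. The continuous map
\[
(z,w)\longmapsto(\widehat z,\overline w),\qquad \widehat z=\Theta(z,w,\rho(z,w)),
\]
sends $D\times D$ into one component $\mathcal N_0$ of $\mathcal N$. By Lemma~\ref{lem:flow}(i), $D$ contains a point $x\in M$, and $(x,\overline x)\in\mathcal N_0$. Near $x$, the real-analytic function $\delta\circ F$ on $X^0$ is divisible by $\delta$. By polarization, $\rho(F(z),F(w))$ vanishes on $\mathcal N_0$ near $(x,\overline x)$, and hence on all of $\mathcal N_0$. For $z,w\in D$ we get
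\[
|\rho(F(z),F(w))|=|\ip{F(\widehat z)-F(z)}{F(w)}|\le C|\widehat z-z|\le C|\rho(z,w)|.
\]
Since $D$ is dense in $Z\cap U$, the proof is complete.
\end{proof}

\section{A classification of multiplier algebras up to algebraic isomorphism}

We first prove three lemmas on analytic sets. We then use them to extend the pulled-back kernel functions from $V$ to the ball, and finally deduce the classification. For a ball $B$, we write $\frac14B$ for the concentric ball with a quarter of the radius.

\subsection{On functions on an analytic set}
The first lemma passes from local to global functions.

\begin{lemma}\label{lem:sharp}
Let $Z$ be analytic near the closure of an open ball $\Omega$. Let $p\in\overline\Omega$ and $L\in\mathbb N$, and let $B$ be a sufficiently small ball centred at $p$. There is a constant $C$ with the following property. If $\zeta\in\frac14B$ and $\psi\in H^\infty(B)$ vanishes on $Z$, then some $\psi^\sharp\in H^\infty(\Omega)$ vanishes on $Z$ and satisfies
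\[
|\psi^\sharp(z)-\psi(z)|\le C\|\psi\|_\infty|z-\zeta|^L,\qquad z\in\Omega.
\]
Here $\psi$ is taken to be zero outside $B$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ generate the ideal sheaf of $Z$ on a neighbourhood of $\overline\Omega$ that contains $\overline B$. By Cartan's Theorem~B and the open mapping theorem, $\psi=\sum u_jP_j$ on $B$, with $|u_j|\le C\|\psi\|_\infty$ on the concentric ball of half the radius. Replace each $u_j$ by its Taylor polynomial of degree $L-1$ at $\zeta$.
\end{proof}

The second lemma separates a point from an analytic set, with a scale-invariant bound. The use of generic projections is in the spirit of \cite{JKS}.

\begin{lemma}\label{lem:separate}
Let $Z\neq\emptyset$ be a nowhere dense analytic set near the closure of an open ball $\Omega\subseteq\C^d$. There are $C>0$ and $\mu\in\mathbb N$ such that, for each $\zeta\in\Omega\setminus Z$, some $\phi\in\cO(\Omega)$ vanishes on $Z$ and satisfies
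\[
\phi(\zeta)=1,\qquad |\phi(z)|\le C\Big(1+\frac{|z-\zeta|}{\dist(\zeta,Z)}\Big)^{\mu},\quad z\in\Omega.
\]
\end{lemma}

\begin{proof}
Put $r=\dist(\zeta,Z)$. If $r$ is bounded below, a multiple of one of the $P_j$ above will do. By compactness, it suffices to treat $\zeta$ near a point $p\in Z\cap\overline\Omega$. It also suffices to construct $\phi$ on a fixed ball about $p$: then $\|\phi\|_\infty\le Cr^{-\mu}$, and Lemma~\ref{lem:sharp} applies with $L=\mu$. Taking products over the branches, we may assume that $Z$ has pure dimension $n<d$. We take $p=0$.

Choose orthonormal coordinates and a small ball $B$ about $0$ such that $Z\cap\overline B$ meets $\{z_1=\dots=z_n=0\}$ only at $0$. Let $\mathcal T$ be a small ball of linear maps $T=(T',T''):\C^d\to\C^n\times\C$, centred at the projection onto the first $n+1$ coordinates. There is $\beta>0$ such that $\|T\|\le2$ and $|T'x|\ge\beta$ for $T\in\mathcal T$ and $x\in Z\cap\partial B$. Thus $T'|_{Z\cap B}$ is a branched covering over $\beta\B_n$. Its number of sheets is bounded independently of $T$, since $Z\cap B$ has finite volume. Counting multiplicities, put
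\[
P_T(u,y)=\prod_{x\in Z\cap B,\ T'x=u}(y-T''x),\qquad (u,y)\in\beta\B_n\times\C.
\]
This function is holomorphic, and its zeros are exactly the points of $T(Z\cap B)$ in its domain.

We claim that there is $c_0\in(0,1)$ such that, for each $\zeta$ near $0$, some $T\in\mathcal T$ satisfies
\begin{equation}\label{eq:proj}
|T(x-\zeta)|\ge c_0r,\qquad x\in Z\cap B.
\end{equation}
By Lelong's monotonicity theorem \cite[\S15]{Chirka}, the volume of $Z\cap B(x,t)$ is comparable to $t^{2n}$ for $x\in Z\cap\overline B$ and small $t$. So, for $j\geq 0$, the set $\{x\in Z\cap B:2^jr\le|x-\zeta|<2^{j+1}r\}$ is covered by at most $C(2^j/c_0)^{2n}$ balls of radius $c_0r$ centred in it. For each centre $x$, the proportion of $T\in\mathcal T$ with $|T(x-\zeta)|<3c_0r$ is at most $C(c_02^{-j})^{2n+2}$. These proportions add up to at most $Cc_0^2\sum_j4^{-j}$, which is less than $1$ for small $c_0$. Any remaining $T$ satisfies \eqref{eq:proj}.

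Fix such a $T$, and assume $|\zeta|<\beta/16$. Let $m(t)$ be the maximum of $\log|P_T|$ on $\overline B(T\zeta,t)$. We have $m(\beta/2)\le C$, and $m(\beta/4)\ge-C$ because $P_T$ is monic in $y$. Since $m$ is convex in $\log t$, there is $\mu\in\mathbb N$, independent of $\zeta$, such that
\[
m(t)-m(t')\le\mu\log(t/t'),\qquad 0<t'<t\le\beta/4.
\]
By \eqref{eq:proj}, the function $m(c_0r)-\log|P_T|$ is nonnegative and harmonic on $B(T\zeta,c_0r)$. It is at most $\mu\log2$ at some point of $\overline B(T\zeta,c_0r/2)$. By Harnack's inequality, it is at most $C$ at $T\zeta$. Hence $\phi(z)=P_T(Tz)/P_T(T\zeta)$ satisfies the required bound for $|z|<\beta/16$.
\end{proof}

The third lemma is a quantitative form of (T2). Its proof uses Cartan's theorem on privileged neighbourhoods \cite[Theorem~II.D.2]{GR}, which we recall. If $A$ is a matrix of functions holomorphic near $p$, then there are arbitrarily small closed polydiscs $D$ centred at $p$ with the following property. Every vector $u$ holomorphic near $D$, whose germ at $p$ lies in the range of $A$, can be written $u=Ay$ with $y$ holomorphic near $D$ and $\|y\|_D\le C_D\|u\|_D$. By taking direct sums, one polydisc serves for finitely many matrices.

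\begin{lemma}\label{lem:divide}
Let $Z$ be a union of branches of $X$ at $p\in\partial V$, represented in a ball $B_0$ about $p$. There are a smaller concentric ball $B$ and a constant $C$ with the following property. Suppose that $\xi\in B$, $0\le r\le1$, $f\in\cO(B_0)$ and $g\in\widetilde\cO(Z)$ satisfy
\[
|g|\le1,\qquad |f-g\,\rho(\cdot,\xi)|\le r\qquad\text{on }Z.
\]
Then $f=a\,\rho(\cdot,\xi)+R$ on $Z\cap B$, for some $a,R\in\cO(B)$ with $|a|\le C$ and $|R|\le Cr$.
\end{lemma}

\begin{proof}
By Montel's theorem we may assume $r>0$. Write $\ell_\xi=\rho(\cdot,\xi)$. After shrinking $B_0$, choose a row $\gamma=(\gamma_1,\dots,\gamma_k)$ that generates the sheaf $\widetilde\cO_Z$ on $B_0$. Choose a holomorphic matrix $A$ whose columns generate
\[
\mathcal K=\{u\in\cO_{\C^d,p}^{\,k}:\gamma u\in\cO_{Z,p}\}.
\]
We may assume that $\gamma A$ is holomorphic on $Z\cap B_0$. Let $D\subseteq B_0$ be privileged for $A$ and for $[\,\ell_pI\ \ A\,]$. For vectors holomorphic near $D$, define the seminorm $\|u\|_*=\inf_y\|u-Ay\|_D$. It vanishes when the germ of $u$ is in $\mathcal K$.

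We claim that $\|u\|_*\le C\|\ell_pu\|_*$. Given $y$, write $\ell_pu-Ay=\ell_pu'+Ay'$ with $\|u'\|_D\le C\|\ell_pu-Ay\|_D$. Then $\ell_p\gamma(u-u')$ is holomorphic on $Z$ near $p$. Since $\ell_p$ has no zeros in $\B_d$, (T2) shows that the germ of $u-u'$ is in $\mathcal K$. Hence $\|u\|_*\le\|u'\|_D$, which proves the claim. As $\|(\ell_\xi-\ell_p)u\|_*\le C|\xi-p|\,\|u\|_*$, we obtain
\begin{equation}\label{eq:below}
\|u\|_*\le C\|\ell_\xi u\|_*\qquad\text{for all $\xi$ near $p$.}
\end{equation}

By Cartan's Theorem~B and the open mapping theorem, $g=\gamma u$ and $f-g\ell_\xi=\gamma u_1$, with $\|u_1\|_D\le Cr$. Since $\gamma(u_1+\ell_\xi u)=f$ is holomorphic, $\|\ell_\xi u\|_*=\|u_1\|_*\le Cr$. By \eqref{eq:below}, $u=Ay+u_2$ with $\|u_2\|_D\le Cr$. The functions
\[
a=g-\gamma u_2=\gamma Ay,\qquad R=f-a\ell_\xi
\]
are holomorphic on $Z\cap\operatorname{int}D$, and are bounded there by $C$ and $Cr$. Cartan's Theorem~B and the open mapping theorem extend them, with bounds of the same form, to a fixed ball $B\Subset\operatorname{int}D$.
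\end{proof}

\subsection{On extensions of kernel functions}
Fix an open ball $\Omega\supseteq\overline\B_d$, centred at $0$ and of radius at most $2$, such that $X$ is analytic and $F$ is holomorphic near $\overline\Omega$. For $\xi\in\partial V$, $0<\tau\le2$ and $0<\eps\le1$, put
\[
\lambda(z)=\tau+\rho(z,\xi),\qquad U_\eps=\{z\in\C^d:|z|^2-1<\eps|\lambda(z)|\}.
\]
\emph{All constants below are independent of $\xi$ and $\tau$.} The set $U_\eps$ contains $\overline\B_d$. Fix $\eps_0\le1/2$ such that $U_{2\eps_0}\subseteq\Omega$ for all $\xi$ and $\tau$. The identity
\begin{equation}\label{eq:identity}
|z|^2-1=|z-\xi|^2+2\tau-2\re\lambda(z)
\end{equation}
shows that, on $U_\eps$,
\begin{equation}\label{eq:size}
|z-\xi|^2+2\tau<3|\lambda|,\qquad |\arg\lambda|<2\pi/3.
\end{equation}

The set $U_\eps$ is pseudoconvex. To see this, note that it lies in the preimage under $\lambda$ of the sector $\{2\cos\arg\lambda+\eps>0\}$, and this preimage is pseudoconvex. There $U_\eps$ is defined by
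\[
\log(|z-\xi|^2+2\tau)-\log|\lambda|-\log(2\cos\arg\lambda+\eps)<0.
\]
The left side is plurisubharmonic, because $-\log(2\cos\theta+\eps)$ is convex in $\theta$.

We also use the convex sets
\[
P_\gamma(z)=\big\{y:|y-z|<\gamma|\lambda(z)|^{1/2},\ |\lambda(y)-\lambda(z)|<\gamma|\lambda(z)|\big\},
\]
which are balanced about $z$. If $z\in U_\eps$, $\gamma\le1/2$ and $y\in P_\gamma(z)$, then \eqref{eq:identity} and \eqref{eq:size} give $|y|^2-|z|^2\le6\gamma|\lambda(z)|$. Hence
\begin{equation}\label{eq:box}
P_{\eps/10}(z)\subseteq U_{2\eps},\qquad z\in U_\eps,\ \eps\le\eps_0.
\end{equation}

The next proposition combines the information from the different branches.

\begin{proposition}\label{prop:boundary}
There is $b\in\cO(U_{2\eps_0})$ such that $b=\rho(F(\cdot),F(\xi))$ on $X\cap U_{2\eps_0}$ and $|b|\le C|\lambda|$ on $U_{2\eps_0}$.
\end{proposition}

\begin{proof}
By compactness, it suffices to treat $\xi$ near a fixed $p\in\partial V$. Represent the branches $X_1,\dots,X_\nu$ of $X$ at $p$ in a ball $B_0$ on which Lemma~\ref{lem:branch} holds for each of them. Let $B\Subset B_0$ be a ball about $p$ that is small enough for Lemma~\ref{lem:sharp}, and for Lemma~\ref{lem:divide} with every union of branches. Let $\xi\in\partial V\cap\frac14B$. Number the branches so that the distances $r_i=\dist(\xi,X_i)$ satisfy
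\[
0=r_1\le r_2\le\dots\le r_\nu\le|\xi-p|.
\]
Choose $\xi_i\in X_i$ with $|\xi_i-\xi|=r_i$. Put $f=\rho(F(\cdot),F(\xi))$, and define
\[
g=\frac{\rho(F(\cdot),F(\xi_i))}{\rho(\cdot,\xi_i)}\quad\text{on }X_i.
\]
The denominator is submersive on $X^0\cap B_0$. By Lemma~\ref{lem:branch}, $g$ is weakly holomorphic, $|g|\le C$, and $|f-g\rho(\cdot,\xi)|\le Cr_i$ on $X_i$. Lemma~\ref{lem:divide} now gives functions $f_k=a_k\rho(\cdot,\xi)+R_k$ on $B$ such that
\[
f_k=f\ \text{ on }X_1\cup\dots\cup X_k,\qquad |a_k|\le C,\qquad |R_k|\le Cr_k.
\]
Since $\xi\in X_1$, we have $R_k(\xi)=0$. The Schwarz lemma and \eqref{eq:size} yield
\begin{equation}\label{eq:fk}
|f_k|\le C\big(|\lambda|+r_k|\lambda|^{1/2}\big)\quad\text{on }B\cap U_{2\eps_0}.
\end{equation}

Thus $f_k$ has the right size where $|\lambda|\ge r_k^2$. We now cut it off at smaller scales. Let $k\ge2$ and $r_k>0$. Apply Lemma~\ref{lem:separate} on $B$ to the set $X_k\cup\dots\cup X_\nu$ and the point $\xi$, with one exponent $\mu$ for all unions of branches. Call the resulting function $\phi_k$, and put $\theta_k=(1+\lambda/r_k^2)^{-\mu}$. By \eqref{eq:size}, $|\theta_k|\le C(1+|\lambda|/r_k^2)^{-\mu}$. We claim that
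\begin{equation}\label{eq:cutoff}
|1-\theta_k\phi_k|\le C\min\big(1,|\lambda|^{1/2}/r_k\big)\quad\text{on }B\cap U_{2\eps_0}.
\end{equation}
The product $\theta_k\phi_k$ is bounded, since $|\phi_k|\le C(1+|\lambda|^{1/2}/r_k)^\mu$. Where $|\lambda|\le r_k^2$, we have $|1-\theta_k|\le C|\lambda|/r_k^2$, and the Schwarz lemma on $B(\xi,2r_k)$ gives $|1-\phi_k|\le C|z-\xi|/r_k$. This proves \eqref{eq:cutoff}. If $r_k=0$, put $\phi_k=\theta_k=0$.

The functions $\psi_k=\phi_k(f_k-f_{k-1})$ and $f_\nu-f$ vanish on $X\cap B$. By \eqref{eq:fk} and \eqref{eq:cutoff}, the function
\[
b_0=f_\nu-\sum_{k=2}^\nu\theta_k\psi_k=f_1+\sum_{k=2}^\nu(1-\theta_k\phi_k)(f_k-f_{k-1})
\]
satisfies $|b_0|\le C|\lambda|$ on $B\cap U_{2\eps_0}$. On $U_{2\eps_0}\setminus B$ put $b_0=f$. The same bound holds there, because $|\lambda|\ge c$.

Finally, apply Lemma~\ref{lem:sharp} with $Z=X$, $\zeta=\xi$ and $L=\mu+2$, and set
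\[
b=f+(f_\nu-f)^\sharp-\sum_{k=2}^\nu\theta_k\psi_k^\sharp.
\]
This function is holomorphic on $U_{2\eps_0}$ and equals $f$ on $X$. Since $\|\psi_k\|_\infty\le Cr_k^{-\mu}$ when $r_k>0$,
\[
|b-b_0|\le C|z-\xi|^2\Big(1+\sum_{r_k>0}|\theta_k|\,r_k^{-\mu}|z-\xi|^{\mu}\Big)\le C|\lambda|.\qedhere
\]
\end{proof}

Let $\tau\to0$ in Proposition~\ref{prop:boundary}, and apply the result to both $F$ and $F^{-1}$. This gives
\begin{equation}\label{eq:bilip}
|\rho(F(\xi),F(\xi'))|\asymp|\rho(\xi,\xi')|,\qquad \xi,\xi'\in\partial V.
\end{equation}

We next extend reciprocals. It is essential that the exponent $\kappa$ below does not depend on $A$.

\begin{proposition}\label{prop:invert}
There is $\kappa\in\mathbb N$, depending only on $X$ and $\Omega$, with the following property. Let $A\ge1$, and let $g\in\cO(U_{2\eps_0})$ satisfy $|g|\le A$ on $U_{2\eps_0}$ and $|g|\ge1/A$ on $V$. Then there is $h$, holomorphic near $\overline\B_d$, such that $h=1/g$ on $V$ and
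\[
|\nabla^jh|\le C_{A,j}\,|\lambda|^{-j}\big(|\lambda|/\tau\big)^\kappa\quad\text{on }\B_d,\qquad j\ge0.
\]
\end{proposition}

\begin{proof}
For small $\beta>0$, put
\[
E=\{z\in U_\beta:\dist(z,X)>\beta|\lambda(z)|^{1/2}\}.
\]

\textbf{Step I.} We show that $P_{C\beta}(z)$ meets $V$ for every $z\in U_\beta\setminus E$, with $C$ independent of $\beta$. Write $l=|\lambda(z)|\le5$, and choose $x_0\in X$ with $|x_0-z|\le\beta l^{1/2}$. If $|z|\le1-\eta/2$, then $l\ge\eta/2$, and $x_0\in V\cap P_{C\beta}(z)$. Otherwise put
\[
x=\Theta\big(x_0,z,\ip{z-x_0}z-\beta l\big).
\]
Then $\ip{x-z}z=-\beta l$ and $|x-z|\le C\beta l^{1/2}$. Hence
\[
|x|^2=|z|^2-2\beta l+|x-z|^2<1-\beta l+C\beta^2l<1.
\]
Also, $\lambda(x)-\lambda(z)=\beta l+\ip{x-z}{z-\xi}$ has modulus at most $C\beta l$, by \eqref{eq:size}. So $x\in V\cap P_{C\beta}(z)$.

By \eqref{eq:box} and the Schwarz lemma, $|g-g(z)|\le CA\beta$ on $P_{C\beta}(z)$. Fix $\beta=\beta(A)\le\eps_0$ so small that $|g|\ge1/(2A)$ on $U_\beta\setminus E$. From here on, constants may depend on $A$.

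\textbf{Step II.} We find $h\in\cO(U_\beta)$ such that $h=1/g$ on $V$ and
\begin{equation}\label{eq:hbound}
|h|\le C(|\lambda|/\tau)^\kappa\quad\text{on }U_{\beta/2}.
\end{equation}
If $E$ is empty, take $h=1/g$. Otherwise we solve a $\overline\partial$-equation with a singular weight, in the manner of H\"ormander and Bombieri. For $\zeta\in E$, let $\phi_\zeta$ be given by Lemma~\ref{lem:separate} for $X$ and $\Omega$, and put $\Phi=\sup_{\zeta\in E}|\phi_\zeta|$. By \eqref{eq:size}, for $z\in U_\beta$ and $\zeta\in E$,
\[
\frac{|z-\zeta|}{\dist(\zeta,X)}\le C\,\frac{|\lambda(z)|^{1/2}+|\lambda(\zeta)|^{1/2}}{|\lambda(\zeta)|^{1/2}}\le C\Big(\frac{|\lambda(z)|}\tau\Big)^{1/2}.
\]
Consequently,
\[
\Phi\le C(|\lambda|/\tau)^{\mu/2}\ \text{ on }U_\beta,\qquad \Phi\ge1\ \text{ on }E,\qquad \Phi=0\ \text{ on }X.
\]
Moreover, $\Phi$ is locally Lipschitz on $U_\beta$, and $\log\Phi$ is plurisubharmonic.

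Rotate so that $\xi=(1,0,\dots,0)$, and use the affine coordinates
\[
y=\big(\lambda(z)/\tau,\ z_2/\sqrt\tau,\dots,z_d/\sqrt\tau\big).
\]
For $z\in U_\beta$, \eqref{eq:size} shows that $1+|y|\asymp|\lambda|/\tau$, and that $P_\gamma(z)$ contains the ball of radius $\gamma/2$ about $z$ in these coordinates. In particular, $|\nabla_yg|\le C$ on $U_\beta$.

Let $\chi$ be a smooth function on $\C$ with $\chi(t)=1/t$ for $|t|\ge1/(3A)$. The form $\alpha=\overline\partial(\chi\circ g)$ on $U_\beta$ vanishes outside $E$, and is bounded by $C$ in the coordinates $y$. Put $\varphi=2d\log\Phi+(d+1)\log(1+|y|^2)$. Since $U_\beta$ is pseudoconvex and $\varphi$ is plurisubharmonic, \cite[Theorem~4.4.2]{Hor} gives a solution of $\overline\partial u=\alpha$ with
\[
\int_{U_\beta}|u|^2e^{-\varphi}(1+|y|^2)^{-2}\,dy\le\int_{U_\beta}|\alpha|^2e^{-\varphi}\,dy\le C.
\]
The function $h=\chi\circ g-u$ is holomorphic, so $u$ is continuous. As $\Phi^{-2d}$ is not integrable near any point of $X$, we have $u=0$ on $V$. Hence $h=1/g$ on $V$.

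Let $\kappa$ be the least integer with $2\kappa\ge d\mu+2d+6$. It does not depend on $A$. The upper bound for $\Phi$ gives $\int_{U_\beta}|h|^2(1+|y|)^{-2\kappa}\,dy\le C$. By \eqref{eq:box}, we may apply the mean value inequality on $y$-balls of radius $\beta/40$ centred in $U_{\beta/2}$. This gives \eqref{eq:hbound}.

Finally, for $z\in\B_d$, the set $P_{\beta/40}(z)\subseteq U_{\beta/2}$ contains a Euclidean ball of radius $c|\lambda(z)|$ about $z$. Cauchy's estimates complete the proof.
\end{proof}

\subsection{On multiplier algebras}
We recall two standard facts. Let $d\sigma_d=\delta(z)^{-d-1}dz$ on $\B_d$, and let $m\ge d$ be an integer. Let $\mathcal D$ be an operator that multiplies the homogeneous polynomials of degree $n$ by a positive number comparable to $(n+1)^m$. Comparing the norms of monomials gives
\begin{equation}\label{eq:norm}
\|f\|_{H^2_d}^2\asymp\int_{\B_d}|\mathcal Df|^2\,\delta^{2m+1}\,d\sigma_d.
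\end{equation}
Next, for $s>d$, $|\xi|=1$ and $0<\tau\le2$, \cite[Proposition~1.4.10]{Rudin} at the point $\xi/(1+\tau)$ gives
\begin{equation}\label{eq:FR}
\int_{\B_d}\frac{\delta(z)^s}{|\tau+\rho(z,\xi)|^{2s}}\,d\sigma_d(z)\le C\tau^{-s}.
\end{equation}

\begin{proposition}\label{prop:bounded}
The operator $C_Ff=f\circ F$ is bounded from $\cH_W$ to $\cH_V$.
\end{proposition}

\begin{proof}
For $z\in\overline\B_d$ and $a\in\overline\B_e$, put
\[
\Delta(z,a)=\min_{\xi'\in\partial V}\big(|\rho(z,\xi')|+|\rho(F(\xi'),a)|\big).
\]
This function is continuous, and is unchanged when $(V,F,z)$ and $(W,F^{-1},a)$ are interchanged. Let $m=\max(d,e)$ and $s=m+\frac12$, and define
\[
K(z,a)=\frac{\delta(z)^s\delta(a)^s}{\Delta(z,a)^{2s}},\qquad z\in\B_d,\ a\in\B_e.
\]

\textbf{Step I.} Given $a\in\B_e$, choose $\xi\in\partial V$ that minimizes $\tau=|\rho(F(\xi),a)|$, and form $\lambda$ with this $\xi$ and $\tau$. Note that $\delta(a)/2\le\tau\le2$. We claim that
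\begin{equation}\label{eq:Delta}
\Delta(z,a)\asymp|\lambda(z)|,\qquad z\in\overline\B_d.
\end{equation}
Since $\re\rho(z,\xi)\ge0$, we have $|\lambda(z)|\asymp\tau+|\rho(z,\xi)|\ge\Delta(z,a)$. For the reverse inequality, recall that $|\rho|^{1/2}$ satisfies the triangle inequality on the closed ball \cite[Proposition~5.1.2]{Rudin}. For any $\xi'\in\partial V$, the choice of $\xi$ and \eqref{eq:bilip} give
\[
\tau\le|\rho(F(\xi'),a)|,\qquad |\rho(\xi',\xi)|\le C|\rho(F(\xi'),F(\xi))|\le C|\rho(F(\xi'),a)|.
\]
Hence $\tau+|\rho(z,\xi)|\le C(|\rho(z,\xi')|+|\rho(F(\xi'),a)|)$, which proves \eqref{eq:Delta}.

By \eqref{eq:Delta} and \eqref{eq:FR}, $\int K(z,a)\,d\sigma_d(z)\le C(\delta(a)/\tau)^s\le C$. By symmetry, $\int K(z,a)\,d\sigma_e(a)\le C$. The Schur test shows that $K$ is the kernel of a bounded operator $L^2(\sigma_d)\to L^2(\sigma_e)$.

\textbf{Step II.} Keep $a,\xi,\tau$ as above, and let $b$ be given by Proposition~\ref{prop:boundary}. On $U_{2\eps_0}$ define
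\[
g(z)=\frac{\rho(F(\xi),a)+b(z)+\ip{F(\xi)-F(z)}{a-F(\xi)}}{\lambda(z)}.
\]
Expanding the inner products shows that $g=\rho(F(\cdot),a)/\lambda$ on $\overline V$. We have $|a-F(\xi)|^2\le2\tau$ and $|F(z)-F(\xi)|\le C|z-\xi|$. So \eqref{eq:size} gives $|g|\le C$.

If $z\in\partial V$, then $\Delta(z,a)\le|\rho(F(z),a)|$, and \eqref{eq:Delta} gives $|1/g(z)|\le C$. By the maximum principle, this bound holds on every component of $V$ of positive dimension. It also holds at the finitely many isolated points of $V$, where $|\rho(F(z),a)|\ge1-|F(z)|$. Thus $|g|\ge c$ on $V$. These constants do not depend on $a$.

Put $N=m+\kappa+1$. Apply Proposition~\ref{prop:invert} to $g^N$, and set $E_a=\lambda^{-N}h$. Then $E_a$ is holomorphic near $\overline\B_d$, and
\[
E_a(z)=\rho(F(z),a)^{-N},\qquad z\in V.
\]
Let $\mathcal D=(1+\sum_jz_j\partial_j)^m$. On $\B_d$ we have $|\mathcal DE_a|\le C\tau^{-\kappa}|\lambda|^{-2s}$, because $N+m-\kappa=2s$. Since $\delta(a)\le2\tau$, it follows from \eqref{eq:Delta} that
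\begin{equation}\label{eq:molecule}
\delta(a)^{N-1/2}\,\delta(z)^s\,|\mathcal DE_a(z)|\le CK(z,a).
\end{equation}

\textbf{Step III.} Let $u=\sum_jc_jk_{z_j}$ be a finite sum with $z_j\in V$, and let $u'=\sum_jc_jk_{F(z_j)}$. By \eqref{eq:norm} and the Riesz representation theorem, there is $G\in L^2(\sigma_d)$ with $\|G\|\le C\|u\|$ such that
\[
\ip fu=\int_{\B_d}\delta^s\,(\mathcal Df)\,\overline G\,d\sigma_d,\qquad f\in H^2_d.
\]
The operator that multiplies terms of degree $n$ by $\binom{n+N-1}{n}\asymp(n+1)^{N-1}$ sends $k_w$ to $\rho(\cdot,w)^{-N}$. Apply \eqref{eq:norm} to this operator on $\B_e$, and then use \eqref{eq:molecule} and Step~I:
\begin{align*}
\|u'\|^2&\le C\int_{\B_e}\Big|\sum_j\overline{c_j}\,\rho(F(z_j),a)^{-N}\Big|^2\delta(a)^{2N-1}\,d\sigma_e(a)\\
&=C\int_{\B_e}|\ip{E_a}u|^2\,\delta(a)^{2N-1}\,d\sigma_e(a)\\
&\le C\int_{\B_e}\Big(\int_{\B_d}K(z,a)|G(z)|\,d\sigma_d(z)\Big)^2d\sigma_e(a)\le C\|u\|^2.
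\end{align*}
So $k_z\mapsto k_{F(z)}$ extends to a bounded operator $\cH_V\to\cH_W$. Its adjoint is $C_F$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $V\subseteq\B_d$ and $W\subseteq\B_e$ be transversal varieties. The following are equivalent.
\begin{itemize}
\item[(i)] $\cM_V$ and $\cM_W$ are isomorphic as algebras.
\item[(ii)] $V$ and $W$ are biholomorphic.
\item[(iii)] $\cM_V$ and $\cM_W$ are similar.
\end{itemize}
Moreover, the isomorphisms $\cM_W\to\cM_V$ are exactly the maps $f\mapsto f\circ F$, where $F:V\to W$ is a biholomorphism. For each such $F$, the operator $C_F:\cH_W\to\cH_V$ is bounded and invertible, and it maps $\cA_W$ onto $\cA_V$.
\end{theorem}

\begin{proof}
$(i)\implies(ii)$. By the flow in Lemma~\ref{lem:flow}(i), every connected component of $X^0\cap(1+\eta/2)\B_d$ has connected intersection with $\B_d$. So the irreducible components of $V$ are the intersections with $\B_d$ of irreducible components of $X\cap(1+\eta/2)\B_d$. They are therefore multiplier varieties, and there are finitely many of them. The same holds for $W$. By the theorem of \cite[Section~5]{DRS} recalled in the introduction, every isomorphism $\cM_W\to\cM_V$ is composition with a biholomorphism. This part uses only (T1).

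$(ii)\implies(iii)$. Let $F:V\to W$ be any biholomorphism. By Proposition~\ref{prop:bounded}, both $C_F$ and its inverse $C_{F^{-1}}$ are bounded. For $f\in\cM_W$, the operator $C_FM_fC_F^{-1}$ is multiplication by $f\circ F$. By symmetry, $f\mapsto f\circ F$ is a similarity of $\cM_W$ onto $\cM_V$. By Theorem~\ref{thm:extension}, the coordinates of $F$ lie in $\cA_V$ and those of $F^{-1}$ lie in $\cA_W$. Hence $\cA_W$ is mapped onto $\cA_V$.

$(iii)\implies(i)$ is clear.
\end{proof}

\begin{remark}
(a) Taking $W=V$, we see that $F\mapsto C_{F^{-1}}$ identifies the group of biholomorphisms of a transversal variety with the full automorphism group of $\cM_V$.

(b) By Proposition~\ref{prop:generic}(b), Theorem~\ref{thm:main} applies to all weighted homogeneous varieties, with no further hypothesis. The weights of the two varieties may differ, and the biholomorphism need not be linear.
\end{remark}

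We close with two examples. The first is a simple instance of the obstruction found in \cite{DRS,DHS}. The second shows that (T1) alone is not enough.

\begin{example}\label{ex:sharp}
(i) In $\B_2$, let $V=\{z_2(2z_2-1)=0\}$ and $W=\{z_2(z_1+z_2-1)=0\}$. Each is a disjoint union of two discs, but the discs of $W$ meet at the boundary point $(1,0)$. The algebra $\cM_V$ contains the nontrivial idempotent $2z_2$. By the Schwarz lemma, every $f\in H^\infty(\B_2)$ satisfies $f(t,1-t)-f(t,0)\to0$ as $t\uparrow1$. So $\cM_W$ has no nontrivial idempotent, and the two algebras are not isomorphic.

(ii) With $t$ and $x$ ranging over $\C$, let
\begin{align*}
X&=\{(t,x,0,0)\}\cup\{(t,0,x,0)\}\cup\{(t,x,x,(1-t)x)\}\subseteq\C^4,\\
Y&=\{(t,x,0,0,0)\}\cup\{(t,0,x,0,0)\}\cup\{(t,0,0,(1-t)x,\sqrt2\,x)\}\subseteq\C^5.
\end{align*}
Put $V=X\cap\B_4$ and $W=Y\cap\B_5$, and write points as $(t,y)$. Each set consists of three smooth surfaces, any two of which meet exactly along the $t$-axis. The axis and its complements in the surfaces form a Whitney stratification that satisfies (T1). The variety $W$ is transversal by Proposition~\ref{prop:generic}(b). Off the axis, use $\sum y_j\partial_{y_j}$. On the axis, use $\partial_t$ after replacing $y_3$ by $y_3-(1-t)y_4/\sqrt2$.

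The linear map $(t,y)\mapsto(t,\,y_1+y_4/\sqrt2,\,y_2+y_4/\sqrt2,\,y_3)$ preserves norms on $Y$ and maps $W$ bijectively onto $V$. Its inverse $F:V\to W$ is holomorphic, with last coordinate $\sqrt2\,y_3/(1-t)$. Suppose that $f\in\cO(\B_4)$ agrees with $y_3/(1-t)$ on $V$. Differentiating along the three surfaces gives
\[
\partial_{y_3}f(t,0)=(1-t)^{-1}.
\]
If $f$ were bounded, Cauchy's estimate would give $O((1-t)^{-1/2})$ as $t\uparrow1$. So composition with $F$ does not map $\cM_W$ into $\cM_V$.

Suppose now that $\cM_W$ and $\cM_V$ are isomorphic. By the first part of the proof of Theorem~\ref{thm:main}, the isomorphism is composition with a biholomorphism $G:V\to W$. The map $F\circ G^{-1}$ is an automorphism of the transversal variety $W$, so it induces an automorphism of $\cM_W$. Then $F$ induces an isomorphism, which is a contradiction. Thus $V$ and $W$ are biholomorphic algebraic varieties that satisfy (T1), and their multiplier algebras are not isomorphic.
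\end{example}

\end{document}
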